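\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\cml}{complemented modular lattice}
\newcommand{\scml}{sectionally complemented modular lattice}
\newcommand{\Ban}{Ba\-na\-schew\-ski}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{sclaim}{Claim}
\newtheorem*{wthm}{Wehrung's Coordinatization Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\setm}[2]{\set{{#1}\mid{#2}}}
\newcommand{\famm}[2]{({#1}\mid{#2})}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\nab}{\mathrel{\nabla}}
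\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\two}{\mathbf{2}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Subc}{Sub_c}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}


\begin{document}

\title[Coordinatization without large frames]{Coordinatization of
sectionally complemented modular lattices without large frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{projective line} is a simple lattice of length two. A lattice is
\emph{coordinatizable} when it arises as the lattice of principal right
ideals of a von~Neumann regular ring, with or without unit. Wehrung proved
that for \scml s with a large $4$-frame, coordinatizability amounts to the
existence of a \Ban\ trace. We remove the frame, by proving the following
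for every \scml~$L$:
\begin{itemize}
\item If no projective line is a homomorphic image of~$L$, then $L$ is
coordinatizable if{f} it is Arguesian, it has a \Ban\ trace, and, for each
prime~$p$, a direct decomposition of~$L$ splits off the $3$-frames of
characteristic~$p$. For bounded lattices this is a first-order criterion,
which extends J\'onsson's Coordinatization Theorem.

\item In full generality, $L$ is coordinatizable if{f} it has a \Ban\ trace
and it is the lattice of finitely generated submodules of a locally
projective module over a regular ring.

\item $L$ has a \Ban\ trace if{f} it is a neutral ideal of a \cml.
\end{itemize}
We also solve a problem of Wehrung, by constructing a \scml\ of
cardinality~$\aleph_1$ that is not an ideal of any \cml.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

John von~Neumann~\cite{Neum} discovered that a \cml\ with a sufficiently
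rich system of coordinates is \emph{coordinatizable}, that is, isomorphic
to the lattice~$\LL(R)$ of principal right ideals of a regular ring~$R$.
Bjarni J\'onsson~\cite{Jons60} showed that a \emph{large $4$-frame} is
enough, and even a large $3$-frame if the lattice is Arguesian (the
definitions are in Section~\ref{S:Basic}). For a \scml\ with a large
$4$-frame but no unit, he obtained a representation by the finitely
generated submodules of a locally projective module, and a coordinatization
in the presence of a countable cofinal subset~\cite{Jons62}. Friedrich
Wehrung found the exact substitute for countability in
\cite[Theorem~6.6]{BanCoord1}:

\begin{wthm}
Suppose that a \scml\ either has a large $4$-frame, or is Arguesian with a
large $3$-frame. Then it is coordinatizable if{f} it has a \Ban\ trace.
\end{wthm}

Later work shows that the trace is really needed. Wehrung found a
non-coordinatizable \scml\ with a large $4$-frame~\cite{BanCoord2}. Under a
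large cardinal assumption, he also proved that no
language~$\mathcal{L}_{\infty\lambda}$ captures coordinatizability for such
lattices~\cite{AntiElt}. We are concerned here with the other hypothesis,
the frame. It is far from necessary, as it excludes every lattice that maps
onto the two-element chain~$\two$. Some restriction is nevertheless
unavoidable in an intrinsic criterion, because coordinatizability is not
first-order even for bounded lattices~\cite{CXCoord}. The lattices that
witness this are subdirect products of \emph{projective lines}, that is,
simple lattices of length two.

Our main result (Theorem~\ref{T:Main}) settles the coordinatization problem
whenever projective lines are absent:

\begin{quote}\em
Let $L$ be a \scml\ with no projective line as a homomorphic image. Then
$L$ is coordinatizable if{f} it is Arguesian, it has a \Ban\ trace, and it
splits at every prime.
\end{quote}

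Splitting at~$p$ (Definition~\ref{D:Split}) means that $L=A\times B$, where
all $3$-frames of~$A$ have characteristic~$p$ while no nonzero $3$-frame
of~$B$ does. It may be omitted if $\two$ is not a homomorphic image of~$L$,
and Wehrung's theorem is a special case (Corollary~\ref{C:NoSmall}). To our
knowledge the result is new for bounded lattices as well. There it gives,
in the absence of projective lines, the axiomatic characterization asked
for by J\'onsson in~\cite{Jons60} (Corollary~\ref{C:FirstOrder}).

The closest earlier result that does not mention a frame is
\cite[Proposition~6.4]{BanCoord1}. It glues together rings that are unique
up to unique isomorphism, and we use it to coordinatize the neutral ideal
generated by the $3$-frames. Outside that ideal uniqueness is lost, as
every division ring coordinatizes~$\two$. We therefore construct the ring
directly, as a ring of endomorphisms that are piecewise rational scalars
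modulo the ideal (Proposition~\ref{P:Ring}). The same construction gives a
criterion with no restriction on homomorphic images
(Theorem~\ref{T:Module}):

\begin{quote}\em
A \scml\ is coordinatizable if{f} it has a \Ban\ trace and it is isomorphic
to the lattice of finitely generated submodules of a locally projective
module over a unital regular ring.
\end{quote}

In particular, every ideal of a countable coordinatizable lattice is
coordinatizable. This answers the question asked after
\cite[Theorem~7.5]{BanCoord2}.

Problem~1 of~\cite{BanCoord1} asks whether every \scml\ is a (neutral)
ideal of a \cml. (Problem~2 of that paper was solved by Mokri\v{s} and
R\r{u}\v{z}i\v{c}ka~\cite{MoRu}.) We show that the neutral ideals are
exactly the lattices with a \Ban\ trace (Theorem~\ref{T:Neutral}), and we
characterize the ideals among the lattices with a large $4$-frame
(Proposition~\ref{P:Ideal}). Both versions of the problem have a negative
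answer, already in the variety generated by the diamond~$M_3$
(Theorem~\ref{T:NonIdeal}).

\section{Basic concepts}\label{S:Basic}

Our notation is that of~\cite{BanCoord1}, and Gr\"atzer~\cite{GLT2} is our
reference for lattices. In particular, $\Id L$ is the ideal lattice of~$L$
and $X\dnw a:=\setm{x\in X}{x\leq a}$. Independent joins are written
with~$\oplus$. The formula $a\sim_zb$ stands for $a\oplus z=b\oplus z$; if
it holds for some~$z$, then $a$ and~$b$ are \emph{perspective}, $a\sim b$.

Let $L$ be a \scml. Modularity has the following two consequences.
\begin{itemize}
\item[(P1)] If $a\sim_zb$ and $c:=z\wedge(a\vee b)$, then
$a\oplus c=b\oplus c=a\vee b$.

\item[(P2)] If $x\wedge z=y\wedge z=0$ and $y\leq x\vee z$, then
$y\sim_zx\wedge(y\vee z)$. Hence, if $a\sim b$, then each element below~$a$
is perspective to an element below~$b$.
\end{itemize}
The \emph{neutral ideals} of~$L$ are the ideals closed under perspectivity.
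They form a distributive sublattice of~$\Id L$, and they correspond
bijectively to the congruences of~$L$, of which they are the zero classes.
We write $\equiv_I$ for the congruence with zero class~$I$, and $\Theta(a)$
for the neutral ideal generated by~$a$. By~(P1), a neutral ideal of a
neutral ideal is neutral. We write $L=A\times B$ if $A$ and~$B$ are
complementary neutral ideals; then $(a,b)\mapsto a\vee b$ is an isomorphism
from their direct product onto~$L$.

Rings need not have a unit, ``regular'' means von~Neumann regular, and
modules are right modules. We write $\Sub M$ for the submodule lattice
of~$M$, and $\Subc M$ for the set of its finitely generated members. If $I$
is a neutral ideal of~$L$, then $x\mapsto I\dnw x$ is a lattice
homomorphism from~$L$ to~$\Id I$. Hence every $0$-lattice homomorphism
$\rho\colon I\to\Sub M$ extends to a lattice homomorphism on~$L$, by the
formula
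\begin{equation}\label{Eq:Ext}
\rho(x):=\bigcup\famm{\rho(a)}{a\in I\dnw x}\,.
\end{equation}

An \emph{$n$-frame} consists of an independent sequence
$(a_0,\dots,a_{n-1})$ and elements~$c_i$ with $a_0\sim_{c_i}a_i$, for
$1\leq i<n$. In view of~(P1), we always require $c_i\leq a_0\vee a_i$. We
call $a_0$ the \emph{base} of the frame and $\bigvee_{i<n}a_i$ its
\emph{top}. The frame is \emph{nonzero} if $a_0\neq0$, and \emph{large} if
$\Theta(a_0)=L$.

Let $\Lambda$ be an upward directed poset with a least element~$0$.
Following \cite[Definition~5.1]{BanCoord1}, we call
$\famm{a_i^j}{i\leq j\text{ in }\Lambda}$ a \emph{\Ban\ trace} on~$L$ if
the~$a_0^i$ form a cofinal subset of~$L$ and $a_i^k=a_i^j\oplus a_j^k$
whenever $i\leq j\leq k$. It is \emph{normal} if $i<j$ implies
$a_0^i<a_0^j$. A coordinatizable lattice is \emph{uniquely rigidly
coordinatizable} if, for any regular rings~$R$ and~$S$ that coordinatize
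it, each isomorphism $\LL(R)\to\LL(S)$ is induced by exactly one
isomorphism $R\to S$. Coordinatizable lattices are Arguesian, being
lattices of submodules.

We rely on the next two theorems. The first is due to
J\'onsson~\cite{Jons60,Jons62}; for the rigidity see Micol
\cite[Corollary~4.12]{Micol} or Herrmann \cite[Theorem~18]{Herr}. The
second collects Proposition~6.1, Corollary~5.4, Theorem~5.3, and
Proposition~6.4 of Wehrung~\cite{BanCoord1}.

\begin{theorem}\label{T:Jonsson}
A \cml\ is uniquely rigidly coordinatizable provided that it has a large
$4$-frame, or that it is Arguesian with a large $3$-frame.
\end{theorem}

\begin{theorem}\label{T:Wehrung}
Let $L$ be a \scml.
\begin{enumerate}
\item[(i)] If $L$ is coordinatizable, or has a finite or countable cofinal
subset, then it has a \Ban\ trace.

\item[(ii)] If $L$ has a \Ban\ trace, then it is a neutral ideal of a \cml.

\item[(iii)] If $L$ has a \Ban\ trace for which every $L\dnw a_0^i$ is
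uniquely rigidly coordinatizable, then $L$ is coordinatizable.
\end{enumerate}
\end{theorem}

Every regular ring~$R$ is a two-sided ideal of a unital regular ring~$S$
(Fuchs and Halperin~\cite{FuHa64}), and then $\LL(R)$ is an ideal
of~$\LL(S)$. Over a unital regular ring, finitely generated submodules of
projective modules are direct summands \cite[Theorem~1.11]{Good91}. A
module~$M$ is \emph{locally projective} if all members of~$\Subc M$ are
projective. In that case every homomorphism from a finitely generated
module to~$M$ has a finitely generated kernel, because its image is
projective. Applying this to the sum map $X\times Y\to M$, for
$X,Y\in\Subc M$, shows that $\Subc M$ is a sublattice of~$\Sub M$.

\begin{lemma}[Folklore]\label{L:Images}
Let $R$ be a regular subring, not necessarily unital, of the endomorphism
ring of a module. Then $\varphi R\mapsto\im\varphi$ is an isomorphism
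from~$\LL(R)$ onto $\setm{\im\varphi}{\varphi\in R}$, ordered by inclusion.
\end{lemma}

\begin{proof}
As $\varphi\in\varphi R$, the inclusion $\varphi R\subseteq\psi R$ implies
$\im\varphi\subseteq\im\psi$. Conversely, choose $\psi'\in R$ with
$\psi\psi'\psi=\psi$. Then $\psi\psi'$ is the identity on~$\im\psi$, so
$\im\varphi\subseteq\im\psi$ implies $\varphi=\psi\psi'\varphi\in\psi R$.
\end{proof}

\section{\Ban\ traces and neutral ideals}\label{S:Neutral}

We begin with a converse of Theorem~\ref{T:Wehrung}(ii), in which the
elements~$a_0^i$ can be prescribed.

\begin{lemma}\label{L:Trace}
Let $I$ be a neutral ideal of a \cml~$K$, and let $C$ be a cofinal subset
of~$I$ containing~$0$. Then $I$ has a normal \Ban\ trace with all~$a_0^i$
in~$C$.
\end{lemma}

\begin{proof}
Set $\Lambda:=\setm{(a,a')\in C\times K}{a\oplus a'=1}$, and let
$(a,a')\leq(b,b')$ mean that $a\leq b$ and $b'\leq a'$. The least element
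of~$\Lambda$ is~$(0,1)$.

Given $(a,a'),(b,b')\in\Lambda$, set $w:=a'\wedge b'$ and pick a
complement~$d$ of~$w$. From $w\equiv_I1$ we get $d\in I$, so some $c\in C$
lies above $a\vee b\vee d$. Write $w=(c\wedge w)\oplus c'$. Then
$c\oplus c'=c\vee w=1$, and $(c,c')$ lies above both given pairs. Hence
$\Lambda$ is upward directed.

For $i=(a,a')\leq j=(b,b')$, set $a_i^j:=b\wedge a'\in I$. In particular,
$a_0^i=a$, and these elements exhaust~$C$. If $j\leq k=(c,c')$, then
$a_i^j\wedge a_j^k\leq b\wedge b'=0$, while modularity gives
\[
a_i^j\vee a_j^k=c\wedge\bigl((b\wedge a')\vee b'\bigr)
=c\wedge a'\wedge(b\vee b')=a_i^k\,.
\]
Finally, if $i\leq j$ and $a=b$, then $a'$ and~$b'$ are comparable
complements of~$a$, so $i=j$.
\end{proof}

Together with Theorem~\ref{T:Wehrung}(ii), this yields the following.

\begin{theorem}\label{T:Neutral}
For every \scml~$L$, the following are equivalent:
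\begin{enumerate}
\item[(i)] $L$ has a \Ban\ trace;
\item[(ii)] $L$ has a normal \Ban\ trace;
\item[(iii)] $L$ is a neutral ideal of a \cml.
\end{enumerate}
\end{theorem}

\section{From modules to regular rings}\label{S:Ring}

We say that a nonzero integer is \emph{invertible} on an abelian group~$X$
if multiplication by it is a bijection of~$X$. This property is inherited
by direct summands.

\begin{definition}\label{D:Rep}
A \emph{representation} of a lattice~$L$ with zero is a $0$-lattice
embedding $\rho\colon L\to\Sub M$, where $M$ is a module and
$M=\bigcup\famm{\rho(x)}{x\in L}$. It is \emph{closed over} an ideal~$I$
of~$L$ if, for each $a\in I$, the kernel and the image of every module
homomorphism $\rho(a)\to M$ belong to~$\rho(I)$.
\end{definition}

Both our coordinatization theorems rest on the next result. For $I=L$, the
ring constructed in its proof is modeled on the classical ring of
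continuous operators of finite rank on a vector space (cf. Jacobson
\cite[Chapter~IV]{Jaco}).

\begin{proposition}\label{P:Ring}
Let $L$ be a \scml\ with a \Ban\ trace, and let $I$ be a neutral ideal
of~$L$ with $L/I$ distributive. Suppose that $L$ has a representation
$\rho\colon L\to\Sub M$ such that
\begin{enumerate}
\item[(a)] $\rho$ is closed over~$I$;
\item[(b)] for each prime~$p$, every $x\in L\setminus I$ has a
decomposition $x=y\oplus y'$ with $p\rho(y)=0$ and $p$ invertible
on~$\rho(y')$.
\end{enumerate}
Then $L$ is coordinatizable.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:Wehrung}(ii), $L$ is a neutral ideal of a \cml~$K$. The
elements congruent to~$0$ or~$1$ modulo~$L$ form a complemented sublattice
of~$K$, so we may assume that $K/L$ has at most two elements. The ideal~$I$
is neutral in~$K$, and it is the zero class of the natural homomorphism
\[
K\to\Id L\times(K/L)\to\Id(L/I)\times(K/L)\,.
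\]
Hence \emph{$K/I$ is distributive}. We extend~$\rho$ to~$K$ as
in~\eqref{Eq:Ext}. The extension need not be one-to-one, but it is a
lattice homomorphism with $\rho(1)=M$. Thus it sends independent joins to
direct sums.

Let $\varphi\in\End M$, let $x\in L$, and let $m$, $n$ be integers with
$n\neq0$. Say that $\varphi$ \emph{acts as $m/n$ at~$x$} if $n$ is
invertible on~$\rho(x)$ and, for each $v\in\rho(x)$, $\varphi(v)$ is the
unique $w\in\rho(x)$ with $nw=mv$. Then $\varphi$ also acts as~$m/n$ at
each $y\leq x$, because $\rho(y)$ is a direct summand of~$\rho(x)$. Say
that $\varphi$ is \emph{rational at~$x$} if this holds for some $m$
and~$n$.

A \emph{chart} of~$\varphi$ is a finite sequence $(z;x_1,\dots,x_k)$, with
$k\geq0$, $z\in K$, and all $x_i\in L$, such that $\varphi$ vanishes
on~$\rho(z)$, $\varphi$ is rational at each~$x_i$, and
\[
z\vee x_1\vee\dots\vee x_k\equiv_I1\,.
\]
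Let $R$ be the set of all endomorphisms of~$M$ that have a chart.

\begin{claim}
$R$ is a subring of~$\End M$.
\end{claim}

\begin{cproof}
The zero map has a chart with $z=1$. Let $(z;x_1,\dots,x_k)$ and
$(z';x'_1,\dots,x'_l)$ be charts of~$\varphi$ and~$\varphi'$. Both maps
vanish on $\rho(z\wedge z')$, and both are rational at all the elements
$x_i\wedge x'_j$, $x_i\wedge z'$, and $z\wedge x'_j$ of~$L$. As $K/I$ is
distributive, these elements together with $z\wedge z'$ join to~$1$
modulo~$I$. Where $\varphi$ and~$\varphi'$ act as $m/n$ and~$m'/n'$, the
maps $\varphi-\varphi'$ and $\varphi\varphi'$ act as $(mn'-m'n)/nn'$ and
$mm'/nn'$. So we have found a chart of both $\varphi-\varphi'$
and~$\varphi\varphi'$.
\end{cproof}

\begin{claim}\label{Cl:GoodChart}
Each $\varphi\in R$ has a chart such that $(z,x_1,\dots,x_k)$ is
independent and $\varphi$ acts at each~$x_i$ as some $m_i/n_i$ with $m_i$
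invertible on~$\rho(x_i)$.
\end{claim}

\begin{cproof}
We modify a given chart, one~$x_i$ at a time. Suppose that $\varphi$ acts
as~$m/n$ at~$x_i$. If $m=0$, replace~$z$ by $z\vee x_i$ and delete~$x_i$.
Otherwise, treat the prime divisors~$p$ of~$m$ in turn. If the
current~$x_i$ lies in~$I$, delete it. If not, write $x_i=y\oplus y'$ as
in~(b). As $m\rho(y)=0$, the map~$\varphi$ vanishes on~$\rho(y)$, so we may
replace~$z$ by $z\vee y$ and~$x_i$ by~$y'$. If $x_i$ survives, then at the
end $m$ is invertible on~$\rho(x_i)$.

To obtain independence, replace each~$x_i$ by a complement in $[0,x_i]$ of
$x_i\wedge(z\vee x_1\vee\dots\vee x_{i-1})$.
\end{cproof}

\begin{claim}
For each $\varphi\in R$, the submodule $\im\varphi$ belongs to~$\rho(L)$
and there exists $\psi\in R$ with $\varphi\psi\varphi=\varphi$.
\end{claim}

\begin{cproof}
Take a chart as in Claim~\ref{Cl:GoodChart}, set
$x:=x_1\oplus\dots\oplus x_k\in L$, and write $1=z\oplus x\oplus a$. Then
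$a\in I$, and $\varphi$ restricts to an automorphism of~$\rho(x)$.

Compose the restriction of~$\varphi$ to~$\rho(a)$ with the projection
of~$M$ onto $\rho(z\vee a)$ along~$\rho(x)$. By~(a), the kernel of the
composite map is~$\rho(b)$ for some $b\in I$, that is,
\[
\rho(b)=\setm{v\in\rho(a)}{\varphi(v)\in\rho(x)}\,.
\]
As $\rho$ is an embedding on~$L$, we have $b\leq a$; write $a=b\oplus d$.
By~(a) again, $\varphi(\rho(d))=\rho(e)$ for some $e\in I$. Since
$M=\rho(z)\oplus\rho(x)\oplus\rho(b)\oplus\rho(d)$, we obtain
\[
\im\varphi=\varphi(\rho(x\vee d))=\rho(x\vee e)\in\rho(L)\,.
\]
If $u\in\rho(x)$ and $v\in\rho(d)$ satisfy $\varphi(u+v)=0$, then
$v\in\rho(b)\cap\rho(d)=0$, and so $u=0$. Hence $\varphi$ restricts to an
isomorphism from $\rho(x\vee d)$ onto $\rho(x\vee e)$.

Let $w$ be a complement of $x\vee e$ in~$K$. Define $\psi\in\End M$ as the
inverse of that isomorphism on $\rho(x\vee e)$, and as zero on~$\rho(w)$.
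Then $\varphi\psi\varphi=\varphi$. Moreover, $\psi$ acts as $n_i/m_i$
at~$x_i$, and $w\vee x\equiv_I1$ because $e\in I$. So $(w;x_1,\dots,x_k)$
is a chart of~$\psi$.
\end{cproof}

Finally, let $x\in L$ and let $z$ be a complement of~$x$ in~$K$. The
projection onto~$\rho(x)$ along~$\rho(z)$ has the chart~$(z;x)$. Therefore
$R$ is a regular ring with $\setm{\im\varphi}{\varphi\in R}=\rho(L)$, and
$\LL(R)\cong L$ by Lemma~\ref{L:Images}.
\end{proof}

\begin{theorem}\label{T:Module}
For every \scml~$L$, the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ is coordinatizable;
\item[(ii)] $L$ has a \Ban\ trace and is an ideal of a coordinatizable
lattice;
\item[(iii)] $L$ has a \Ban\ trace, and $L\cong\Subc M$ for some locally
projective module~$M$ over a unital regular ring.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) holds by Theorem~\ref{T:Wehrung}(i).

(ii)$\Rightarrow$(iii). By the theorem of Fuchs and Halperin, we may view
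$L$ as an ideal of~$\LL(S)$, with $S$ unital and regular. The union~$M$ of
the members of~$L$ is a right ideal of~$S$ with $\Subc M=L$. Each member
of~$L$ is a direct summand of~$S$, so $M$ is locally projective.

(iii)$\Rightarrow$(i). As observed in Section~\ref{S:Basic}, the
isomorphism $L\to\Subc M$ is a representation closed over~$L$. Apply
Proposition~\ref{P:Ring} with $I:=L$; condition~(b) is then void.
\end{proof}

By Theorem~\ref{T:Wehrung}(i), we obtain

\begin{corollary}\label{C:CountIdeal}
In a coordinatizable lattice, every ideal with a finite or countable
cofinal subset is coordinatizable.
\end{corollary}

\section{The ideal generated by the $n$-frames}\label{S:Frames}

Throughout this section, $L$ is a \scml. We denote by~$I_n(L)$ the neutral
ideal generated by the bases of all $n$-frames of~$L$; it contains every
entry of every $n$-frame. The first two lemmas are essentially known, and
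we prove them in the form that we need. The first is a version of the
projectivity of frames (cf. Freese~\cite{Free79}).

\begin{lemma}\label{L:Lift}
Let $\pi\colon L\to L'$ be a surjective lattice homomorphism. Then each
$n$-frame of~$L'$ is the image under~$\pi$ of an $n$-frame of~$L$.
\end{lemma}

\begin{proof}
Choose preimages $x_i$, $z_i$ of the entries $a_i$, $c_i$ of the frame.
Replace~$x_i$ by a complement in $[0,x_i]$ of $x_i\wedge\bigvee_{j<i}x_j$,
and then~$z_i$ by a complement in $[0,z_i]$ of
$(z_i\wedge x_0)\vee(z_i\wedge x_i)$. The images are unchanged, the~$x_i$
are now independent, and $z_i\wedge x_0=z_i\wedge x_i=0$. Set
\[
y_0:=x_0\wedge\bigwedge_{1\leq i<n}(x_i\vee z_i)\,,\qquad
y_i:=x_i\wedge(y_0\vee z_i)\quad\text{for }1\leq i<n\,.
\]
By~(P2), $y_0\sim_{z_i}y_i$. So the~$y_i$, together with the
$z_i\wedge(y_0\vee y_i)$, form an $n$-frame, and $\pi$ sends it to the
given one.
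\end{proof}

\begin{lemma}[Folklore]\label{L:Related}
If $\Theta(x)\cap\Theta(y)\neq\set{0}$, then some nonzero element below~$x$
is perspective to an element below~$y$.
\end{lemma}

\begin{proof}
We use Maeda's relation~$\nabla$ (cf.~\cite{MaMa}). Let $x\nab y$ mean that
$(x\vee t)\wedge(y\vee t)=t$ for all $t\in L$. This relation is symmetric.
By modularity, it says that $(x\vee t)\wedge y\leq t$ for all~$t$, which
shows that $N(y):=\setm{x\in L}{x\nab y}$ is an ideal.

This ideal is neutral. Indeed, let $x\nab y$ and
$x\oplus z=x'\oplus z=x\vee x'$. Then
$z\wedge(x'\vee y)=z\wedge(x\vee x')\wedge(y\vee x')=z\wedge x'=0$. For any
$t\in L$, setting $s:=t\wedge(x'\vee y)$, we get
\[
(x'\vee t)\wedge y=(x'\vee s)\wedge y\leq(x\vee z\vee s)\wedge y
\leq(z\vee s)\wedge(x'\vee y)=s\leq t\,,
\]
so $x'\nab y$.

If $x\nab y$ and $u\in\Theta(x)\cap\Theta(y)$, then we obtain successively
$u\in N(y)$, $y\in N(u)$, $u\in N(u)$, and $u=0$. Hence our assumption
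gives an element~$t$ with $r:=(x\vee t)\wedge(y\vee t)>t$. Write
$x\wedge r=(x\wedge t)\oplus x'$ and $y\wedge r=(y\wedge t)\oplus y'$. Then
$x'\oplus t=y'\oplus t=r$, so $x'\sim y'$ and $x'\neq0$.
\end{proof}

Parts~(i) and~(ii) of the next result are lattice counterparts of
divisibility results of Perera and R{\o}rdam~\cite{PeRo} on C*-algebras of
real rank zero.

\begin{proposition}\label{P:In}
The following statements hold, for each positive integer~$n$:
\begin{enumerate}
\item[(i)] The elements $b\in L$ such that $L\dnw b$ has a large $n$-frame
form a cofinal subset of~$I_n(L)$.

\item[(ii)] Every subdirectly irreducible homomorphic image of $L/I_n(L)$
has length less than~$n$.

\item[(iii)] If all homomorphic images of~$L$ of length three are
Arguesian, then $L$ is Arguesian.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Each such~$b$ lies in~$I_n(L)$, because $I_n(L)\dnw b$ is a neutral
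ideal of $L\dnw b$ that contains the base of the frame.

Consider two $n$-frames, with bases $a_0$, $b_0$ and tops $a$, $b$, and
write $a\vee b=a\oplus d$. The projection $\pi\colon L\to L/\Theta(a_0)$
sends~$a$ to~$0$, so it maps $L\dnw d$ onto the interval $[0,\pi(b)]$. By
Lemma~\ref{L:Lift}, $L\dnw d$ has an $n$-frame whose base~$d_0$ satisfies
$\pi(d_0)=\pi(b_0)$. As $a\wedge d=0$, the entrywise join of this frame
with the first one is an $n$-frame. Its base is $a_0\vee d_0$, and
$\Theta(a_0\vee d_0)$ contains both $a_0$ and~$b_0$. It follows that
$I_n(L)$ is the directed union of the ideals~$\Theta(a_0)$, where $a_0$
ranges over the bases of $n$-frames.

Now fix an $n$-frame with base~$a_0$ and top~$a$. Let $D$ be the set of all
$b\geq a$ such that the frame is large in $L\dnw b$. Then $a\in D$, and $D$
is closed under joins. If $y\sim x\leq b\in D$, then $b\vee y\in D$
by~(P1). Hence the ideal generated by~$D$ is neutral, and so each element
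of~$\Theta(a_0)$ lies below an element of~$D$.

(ii). Let $L'$ be such an image. By Lemma~\ref{L:Lift}, $L'$ has no nonzero
$n$-frame. If $L'$ has a chain of length~$n$, then it has an independent
sequence $(x_0,\dots,x_{n-1})$ of nonzero elements. Any two nonzero neutral
ideals of~$L'$ have a nonzero intersection. By $n-1$ applications of
Lemma~\ref{L:Related} and~(P2), we may shrink~$x_0$ to a nonzero element
that is perspective to an element below~$x_i$ for each $i\geq1$. This gives
a nonzero $n$-frame, a contradiction.

(iii). It suffices to consider a subdirectly irreducible homomorphic
image~$L'$ of~$L$. Lattices of length at most two are Arguesian, so we may
assume that $L'$ has a chain of length four. Then $I:=I_4(L')$ is nonzero
by~(ii), and Arguesian by~(i) and Theorem~\ref{T:Jonsson}. The zero class
of the homomorphism $L'\to\Id I$, $x\mapsto I\dnw x$, meets~$I$ trivially,
so it is trivial. Hence $L'$ embeds into~$\Id I$, which satisfies the same
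identities as~$I$.
\end{proof}

\begin{corollary}\label{C:I3}
If $L$ is Arguesian and has a \Ban\ trace, then $I_3(L)$ is
coordinatizable.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:Wehrung}(ii), $L$ is a neutral ideal of a \cml, thus so
is~$I_3(L)$. By Lemma~\ref{L:Trace} and Proposition~\ref{P:In}(i), $I_3(L)$
has a \Ban\ trace such that each $L\dnw a_0^i$ has a large $3$-frame. Apply
Theorems~\ref{T:Jonsson} and~\ref{T:Wehrung}(iii).
\end{proof}

\section{Coordinatization in the absence of projective lines}\label{S:Main}

Given a $3$-frame with entries $a_0,a_1,a_2,c_1,c_2$, we set
$d:=(c_1\vee c_2)\wedge(a_1\vee a_2)$ and
\[
t_0:=a_0\,,\qquad
t_{k+1}:=\Bigl(\bigl((t_k\vee a_2)\wedge(c_2\vee a_1)\bigr)\vee d\Bigr)
\wedge(a_0\vee a_1)\,.
\]
For a prime~$p$, the frame has \emph{characteristic~$p$} if $t_p=a_0$. This
notion is classical, see Herrmann and Huhn~\cite{HeHu} and
Freese~\cite{Free79}. It is preserved by homomorphisms, and the zero frame
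has every characteristic.

Suppose that the frame consists of submodules, with base~$X$. Then $c_i$ is
the graph of an isomorphism from~$X$ onto~$a_i$. So the top can be
identified with~$X^3$ in such a way that the~$a_i$ are the three axes,
$c_1=\setm{(v,v,0)}{v\in X}$, and $c_2=\setm{(v,0,v)}{v\in X}$. Then
$d=\setm{(0,v,-v)}{v\in X}$ and, by induction,
$t_k=\setm{(v,kv,0)}{v\in X}$. Hence
\begin{equation}\label{Eq:Char}
\text{the frame has characteristic }p\ \Longleftrightarrow\ pX=0\,.
\end{equation}

\begin{definition}\label{D:Split}
A \scml~$L$ \emph{splits at} a prime~$p$ if there is a decomposition
$L=A\times B$ such that every $3$-frame of~$A$ has characteristic~$p$,
while no nonzero $3$-frame of~$B$ has characteristic~$p$.
\end{definition}

The ring decomposition in the next lemma is well known. For unital rings,
Wehrung used it as an obstruction to coordinatization in
\cite[Section~6]{CXCoord}.

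\begin{lemma}\label{L:Split}
Let $J$ be a regular ring and let $p$ be a prime. Set
\[
U_p:=\setm{X\in\LL(J)}{pX=0}\,,\qquad
V_p:=\setm{X\in\LL(J)}{X\subseteq pJ}\,.
\]
Then $\LL(J)=U_p\times V_p$, and $p$ is invertible on each member of~$V_p$.
In particular, $\LL(J)$ splits at~$p$.
\end{lemma}

\begin{proof}
Both $J[p]:=\setm{x\in J}{px=0}$ and~$pJ$ are two-sided ideals. Given
$x\in J$, choose~$y$ with $px=(px)y(px)=p^2xyx$. Then $x-pxyx\in J[p]$,
whence $J=J[p]+pJ$. If $p^2x=0$, then $px=p^2xyx=0$, whence
$J[p]\cap pJ=0$. So $J$ is the direct product of the rings $J[p]$ and~$pJ$,
which gives $\LL(J)=U_p\times V_p$. It also follows that $p$ is invertible
on~$pJ$, thus on each member of~$V_p$, which is a direct summand of~$pJ$.
The last assertion follows from~\eqref{Eq:Char}.
\end{proof}

\begin{theorem}\label{T:Main}
Let $L$ be a \scml\ with no projective line as a homomorphic image. Then
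$L$ is coordinatizable if{f} the following conditions hold:
\begin{enumerate}
\item[(i)] $L$ is Arguesian;
\item[(ii)] $L$ has a \Ban\ trace;
\item[(iii)] $L$ splits at every prime.
\end{enumerate}
If $\two$ is not a homomorphic image of~$L$, then \textup{(iii)} may be
omitted.
\end{theorem}

\begin{proof}
The conditions are necessary, by Theorem~\ref{T:Wehrung}(i) and
Lemma~\ref{L:Split}.

Assume~(i) and~(ii), and set $I:=I_3(L)$. By Corollary~\ref{C:I3}, there
are a regular ring~$J$ and an isomorphism $\rho_0\colon I\to\LL(J)$. A
subdirectly irreducible \scml\ of length less than three is either~$\two$
or a projective line. By Proposition~\ref{P:In}(ii) and our assumption,
$L/I$ is therefore a subdirect power of~$\two$. If $\two$ is not a
homomorphic image of~$L$, then $L=I$ and we are done.

From now on assume~(iii) as well. We shall construct a representation to
which Proposition~\ref{P:Ring} applies. Use~$\rho_0$ to regard the
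ideals~$U_p$ and~$V_p$ of Lemma~\ref{L:Split} as neutral ideals of~$I$,
thus of~$L$.

\begin{sclaim}
There are decompositions $L=A_p\times B_p$, for all primes~$p$, such that
$I\cap A_p\subseteq U_p$, $I\cap B_p\subseteq V_p$, and
$A_p\cap A_q=\set{0}$ whenever $p\neq q$.
\end{sclaim}

\begin{cproof}
Let $L=A'_p\times B'_p$ witness that $L$ splits at~$p$. All $3$-frames
of~$L$ lie in $I=U_p\times V_p$. By~\eqref{Eq:Char}, those of~$A'_p$ lie
in~$U_p$. The $U_p$-component of a $3$-frame of~$B'_p$ is a $3$-frame
of~$B'_p$ of characteristic~$p$, so it is zero. Hence the $3$-frames
of~$B'_p$ lie in~$V_p$. Every $3$-frame of~$L$ is the join of its
components in $A'_p$ and~$B'_p$, so
\[
I\subseteq(A'_p\cap U_p)\vee(B'_p\cap V_p)\,.
\]
By distributivity, $I\cap A'_p\subseteq U_p$ and $I\cap B'_p\subseteq V_p$.
With $q$ ranging over primes, set
\[
A_p:=A'_p\cap\bigcap_{q<p}B'_q\,,\qquad B_p:=B'_p\vee\bigvee_{q<p}A'_q\,.
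\]
These neutral ideals are complementary, and the~$A_p$ have pairwise trivial
intersections. The required inclusions hold because $U_q\subseteq V_p$ for
$q\neq p$.
\end{cproof}

Let $H$ be the set of all surjective lattice homomorphisms $L\to\two$. Each
$h\in H$ vanishes on~$I$, as $\two$ has no nonzero $3$-frame. By the Claim,
there is at most one prime~$p$ such that $h$ does not vanish on~$A_p$. We
set $F_h:=\FF_p$ if there is such a prime, and $F_h:=\QQ$ otherwise.
Extend~$\rho_0$ to~$L$ by~\eqref{Eq:Ext}. Consider the ring
$T:=J\times\bigoplus\famm{F_h}{h\in H}$ as a right module over itself, and
set
\[
\rho(x):=\rho_0(x)\times\bigoplus\famm{F_h}{h\in H,\ h(x)=1}\,,
\quad\text{for each }x\in L\,.
\]
Then $\rho\colon L\to\Sub T$ is a $0$-lattice homomorphism, and $T$ is the
union of its values. If $\rho(x)=0$, then $h(x)=0$ for all $h\in H$, so
$x\in I$, and then $\rho_0(x)=0$ forces $x=0$. Hence $\rho$ is a
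representation. It remains to verify conditions~(a) and~(b) of
Proposition~\ref{P:Ring}.

(a). Identify~$J$ with the first factor of~$T$, so that $\rho(I)=\LL(J)$.
Let $e\in J$ be idempotent and let $\varphi\colon eJ\to T$ be a module
homomorphism. The element $u:=\varphi(e)$ satisfies $u=ue$, so $u\in J$,
and $\varphi$ is left multiplication by~$u$. Choose $u'\in J$ with
$uu'u=u$. Then $\im\varphi=uJ$ and $\ker\varphi=(e-eu'u)J$, and both belong
to~$\LL(J)$.

(b). Let $p$ be a prime and write $x=y\oplus y'$, with $y\in A_p$ and
$y'\in B_p$. By the Claim, $I\dnw y\subseteq U_p$ and
$I\dnw y'\subseteq V_p$. Passing to directed unions, we find that
$p\rho_0(y)=0$ and that $p$ is invertible on~$\rho_0(y')$. If $h(y)=1$,
then $F_h=\FF_p$. If $h(y')=1$, then $h$ vanishes on~$A_p$, so $p$ is
invertible on~$F_h$. Hence $p\rho(y)=0$ and $p$ is invertible
on~$\rho(y')$.
\end{proof}

By Proposition~\ref{P:In}(iii), condition~(i) needs to be tested only on
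homomorphic images of length three. This gives the following.

\begin{corollary}\label{C:NoSmall}
Let $L$ be a \scml\ with no homomorphic image of length one or two, and no
non-Arguesian homomorphic image of length three. Then $L$ is
coordinatizable if{f} it has a \Ban\ trace, if{f} it has a normal \Ban\
trace, if{f} it is a neutral ideal of a \cml.
\end{corollary}

Surjective homomorphisms preserve large $n$-frames, so all nontrivial
homomorphic images of a lattice with a large $n$-frame have length at
least~$n$. Hence Corollary~\ref{C:NoSmall} contains Wehrung's
Coordinatization Theorem.

A bounded lattice always has a \Ban\ trace. Its direct decompositions are
given by pairs of complementary neutral elements, so splitting at~$p$ is
expressed by one first-order sentence. Furthermore, by~\eqref{Eq:Char}, a
sectionally complemented $0$-sublattice of the subspace lattice of a vector
space splits at every prime, with one factor trivial. So we obtain

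\begin{corollary}\label{C:FirstOrder}
Let $L$ be a \cml\ with no projective line as a homomorphic image. Then $L$
is coordinatizable if{f} it satisfies the first-order sentences stating
that it is Arguesian and splits at every prime. In particular, $L$ is
coordinatizable if it embeds into the subspace lattice of a vector space
over a division ring.
\end{corollary}

Projective lines cannot be allowed here. The line with seven points
satisfies (i)--(iii) of Theorem~\ref{T:Main} and is not coordinatizable,
and by~\cite{CXCoord} no other set of first-order sentences would do. Our
first example, a variant of \cite[Proposition~6.2]{CXCoord}, shows that no
prime can be left out of~(iii).

\begin{example}\label{Ex:OnePrime}
Fix a prime~$p$. Let $E_n$ be the subspace lattice of~$\FF_p^3$ for
even~$n$, and of~$\QQ^3$ for odd~$n$. Let $L$ consist of all
$x\in\prod_{n<\omega}E_n$ that are eventually~$0$ or eventually~$1$. This
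is a countable Arguesian \cml. Since $L/I_3(L)\cong\two$, no projective
line is a homomorphic image of~$L$. For a prime $q\neq p$, no nonzero
$3$-frame of~$L$ has characteristic~$q$, so $L$ splits at~$q$.

Suppose that $L=A\times B$ witnesses splitting at~$p$. Each~$E_n$, viewed
as an ideal of~$L$, is simple, so it is contained in~$A$ or in~$B$.
By~\eqref{Eq:Char}, it is contained in~$A$ if{f} $n$ is even. So the unit
of~$A$ is $(1,0,1,0,\dots)$, which is not in~$L$, a contradiction.
\end{example}

Our second example shows that splitting cannot be tested on principal
ideals. Consequently, in Theorem~\ref{T:Module}(ii) it is not enough to
assume a \Ban\ trace together with the coordinatizability of all principal
ideals.

\begin{example}\label{Ex:NonLocal}
Enlarge each row $\set{n}\times\omega_1$ of $\omega\times\omega_1$ to a
set~$P_n$, and each column $\omega\times\set{\alpha}$ to a set~$Q_\alpha$,
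by giving each one its own countably infinite set of new points. Attach the
subspace lattice of~$\FF_2^3$ to the new points of the~$P_n$, that
of~$\FF_3^3$ to the new points of the~$Q_\alpha$, and~$\two$ to the points
of $\omega\times\omega_1$. In the product of all these lattices, let $L$
consist of the elements that differ in finitely many places from the
characteristic function of a finite union of sets $P_n$ and~$Q_\alpha$. As
any two of these sets have a finite intersection, $L$ is an Arguesian
\scml\ with $L/I_3(L)$ distributive.

The $\set{0,1}$-valued elements of~$L$ are cofinal, and their relative
complements form a \Ban\ trace. For each such element~$e$, the lattice
$L\dnw e$ is a homomorphic image of~$L$. It is a product of two lattices
whose $3$-frames have characteristic $2$ and~$3$, respectively. By
Theorem~\ref{T:Main} and Corollary~\ref{C:CountIdeal}, every principal
ideal of~$L$ is coordinatizable.

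Suppose that $L=A\times B$ witnesses splitting at~$2$, and let $Z$ be the
set of points whose attached lattice is contained in~$A$. As in
Example~\ref{Ex:OnePrime}, $Z$ contains all new points of the~$P_n$ and no
new point of the~$Q_\alpha$. The characteristic functions of $P_n\cap Z$
and $Q_\alpha\setminus Z$ are components of those of $P_n$ and~$Q_\alpha$,
so they belong to~$L$. Hence all the sets $P_n\setminus Z$ and
$Q_\alpha\cap Z$ are finite. But the countable set
$\bigcup_n(P_n\setminus Z)$ misses some column, which is then contained
in~$Z$, a contradiction. So $L$ is not coordinatizable.
\end{example}

\section{Ideals of \cml s}\label{S:Ideals}

We now drop the word ``neutral'' from Theorem~\ref{T:Neutral}. The modules
that occur in the proof of (iii)$\Rightarrow$(i) below are the regular
modules of Zelmanowitz~\cite{Zelm}.

\begin{proposition}\label{P:Ideal}
For a \scml~$L$, each of the following conditions implies the next:
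\begin{enumerate}
\item[(i)] $L$ is an ideal of a coordinatizable \cml;
\item[(ii)] $L$ is an ideal of a \cml;
\item[(iii)] every principal ideal of~$L$ has a complement in~$\Id L$.
\end{enumerate}
They are equivalent if $L\cong\Subc M$ for a locally projective module~$M$
over a unital regular ring~$S$. By~\cite{Jons62}, this is the case whenever
$L$ has a large $4$-frame.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Let $a\in L$ have the complement~$a'$ in the larger
lattice. For each $x\in L$ we have $x\vee a=a\oplus((x\vee a)\wedge a')$.
Hence $L\dnw a'$ is a complement of $L\dnw a$ in~$\Id L$.

(iii)$\Rightarrow$(i), \emph{for $L=\Subc M$}. As $\Id L\cong\Sub M$, each
$X\in L$ is a finitely generated projective direct summand of~$M$. So
finitely many members of $\Hom(M,S)$ separate the elements of~$X$.

Set $\Gamma:=\Hom(M,S)\times\omega$ and $N:=M\oplus S^{(\Gamma)}$. For
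$\gamma=(f,k)\in\Gamma$, define $g_\gamma\colon N\to S$ by
$g_\gamma(m,t):=f(m)+t_\gamma$. For finite $\Delta\subseteq\Gamma$, the map
$g_\Delta:=\famm{g_\gamma}{\gamma\in\Delta}$ sends~$N$ onto~$S^\Delta$. The
endomorphisms of~$N$ that factor through some~$g_\Delta$ form a left
ideal~$R$ of~$\End N$, and they have finitely generated images.

Each $Y\in\Subc N$ is contained in some $X\oplus S^{\Delta_0}$, with
$X\in L$ and $\Delta_0$ finite. Choose a finite set
$\Delta_1\subseteq\Gamma\setminus\Delta_0$ whose first coordinates separate
the elements of~$X$, and set $\Delta:=\Delta_0\cup\Delta_1$. If
$(m,t)\in Y$ and $g_\Delta(m,t)=0$, then the indices in~$\Delta_1$ give
$m=0$, after which those in~$\Delta_0$ give $t=0$. So $g_\Delta$ maps~$Y$
isomorphically onto a finitely generated submodule of~$S^\Delta$, which is
a direct summand. Hence $Y$ is projective, and it is the image of an
idempotent $\pi_Y\in R$.

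Let $\varphi\in R$, with image~$Y$. There is a homomorphism
$s\colon Y\to N$ such that $\varphi s$ is the identity on~$Y$. Then
$s\pi_Y\in R$ and $\varphi(s\pi_Y)\varphi=\varphi$. So $R$ is regular, and
$\LL(R)\cong\Subc N$ by Lemma~\ref{L:Images}. As $L$ is an ideal
of~$\Subc N$, the theorem of Fuchs and Halperin yields~(i).
\end{proof}

The lattice of \cite[Theorem~7.5]{BanCoord2} is an ideal of a \cml. It has
no \Ban\ trace, so by Theorem~\ref{T:Neutral} it is never a neutral one.
The following lattices are not ideals of \cml s at all. Their cardinality
is the least possible, by Theorem~\ref{T:Wehrung}. As in
Example~\ref{Ex:NonLocal}, the counting argument is the familiar one for
the non-normality of the deleted Tychonoff plank.

\begin{theorem}\label{T:NonIdeal}
For each positive integer~$d$, the variety generated by the subspace
lattice of~$\FF_2^{d+1}$ contains a sectionally complemented lattice, of
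cardinality~$\aleph_1$ and with a large $d$-frame, that is not an ideal of
any \cml.
\end{theorem}

\begin{proof}
Fix a hyperplane~$U$ of $V:=\FF_2^{d+1}$ and a nonzero vector $u\in U$. Let
$\sigma$ be the linear involution of~$V$ that fixes~$U$ pointwise and sends
each $v\notin U$ to $v+u$. It fixes every subspace of~$U$ and moves every
complement of~$U$. For $(n,\alpha)\in\omega\times\omega_1$, let
$\tau_{n,\alpha}$ be~$\sigma$ if both $n$ and~$\alpha$ are odd, and the
identity otherwise.

Call a map \emph{almost constant} if it is constant outside a finite set.
Let $L$ be the set of all maps $x\colon\omega\times\omega_1\to\Sub V$ such
that
\begin{enumerate}
\item[(1)] for each~$n$, the map $\alpha\mapsto x(n,\alpha)$ is almost
constant;
\item[(2)] for each~$\alpha$, the map
$n\mapsto\tau_{n,\alpha}x(n,\alpha)$ is almost constant;
\item[(3)] there are finite sets $F$ and~$G$ such that $x$ is constant on
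$(\omega\setminus F)\times(\omega_1\setminus G)$, with value a subspace
of~$U$.
\end{enumerate}
This is a $0$-sublattice of a power of~$\Sub V$. Each of its elements is
determined by $F$, $G$, one constant value, and finitely many rows and
columns, each subject to~(1) or~(2). So $|L|=\aleph_1$.

For $P\subseteq Q$ in~$\Sub V$, fix a complement $\delta(P,Q)$ of~$P$
in~$Q$. Given $x\leq y$ in~$L$, choose $F$ and~$G$ that satisfy~(3) for
both, and set
\[
z(n,\alpha):=\begin{cases}
\tau_{n,\alpha}\,\delta\bigl(\tau_{n,\alpha}x(n,\alpha),
\tau_{n,\alpha}y(n,\alpha)\bigr)\,,&\text{if }\alpha\in G\,,\\
\delta\bigl(x(n,\alpha),y(n,\alpha)\bigr)\,,&\text{otherwise}.
\end{cases}
\]
Then $z$ satisfies~(1), (3), and also~(2) for $\alpha\in G$. For
$\alpha\notin G$, condition~(2) follows from~(3), as $\sigma$ fixes the
subspaces of~$U$. Thus $z\in L$ and $y=x\oplus z$, so $L$ is sectionally
complemented.

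Let $a\in L$ be the constant map with value~$U$. It is the top of a
$d$-frame of constant maps. For each~$n$, we embed~$\Sub V$ into~$L$ by
sending~$W$ to the map equal to~$W$ on row~$n$ and to~$0$ elsewhere. For
each~$\alpha$, we embed~$\Sub V$ into~$L$ by sending~$W$ to the map equal
to $\tau_{n,\alpha}W$ at each $(n,\alpha)$ and to~$0$ outside
column~$\alpha$. Denote by $r_n$ and~$c_\alpha$ the respective images
of~$V$. Each of these copies of~$\Sub V$ is simple and has a nonzero
element below~$a$, so $r_n,c_\alpha\in\Theta(a)$. By~(3), each element
of~$L$ lies below the join of~$a$ with finitely many $r_n$ and~$c_\alpha$.
Hence the frame is large.

By Proposition~\ref{P:Ideal}, it remains to show that $L\dnw a$ has no
complement in~$\Id L$. Suppose that $H$ is one. There are
$h_n,k_\alpha\in H$ with $r_n\leq a\vee h_n$ and
$c_\alpha\leq a\vee k_\alpha$. Thus neither $h_n(n,\alpha)$ nor
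$k_\alpha(n,\alpha)$ is contained in~$U$. Their sum meets~$U$ trivially,
because $(h_n\vee k_\alpha)\wedge a=0$. So they are one and the same
complement of~$U$, which we denote by $f(n,\alpha)$.

By~(1) applied to~$h_n$, the map $\alpha\mapsto f(n,\alpha)$ is constant
outside a finite set~$G_n$. Pick an odd ordinal~$\alpha$ and an even
ordinal~$\beta$ in $\omega_1\setminus\bigcup_nG_n$. Then
$f(n,\alpha)=f(n,\beta)$ for all~$n$. By~(2) applied to~$k_\beta$, this
common value is a fixed complement~$W$ of~$U$ for all large~$n$. By~(2)
applied to~$k_\alpha$, the sequence of the $\tau_{n,\alpha}W$ is eventually
constant. Hence $\sigma W=W$, a contradiction.
\end{proof}

For $d=1$ the variety is the one generated by~$M_3$. For $d\geq3$ the
lattice satisfies all assumptions and conditions of Theorem~\ref{T:Main}
except~(ii). For $d=4$ we obtain a stronger form of the non-coordinatizability
result of~\cite{BanCoord2}: a \scml\ with a large $4$-frame need not even
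be an ideal of a coordinatizable lattice.

\section{Problems}\label{S:Pbs}

The proof of Proposition~\ref{P:Ideal} enlarges a module by a free summand.
This step has no evident analogue for an abstract lattice.

\begin{problem}
Suppose that every principal ideal of a \scml~$L$ has a complement
in~$\Id L$. Must $L$ be an ideal of a \cml?
\end{problem}

A subdirectly irreducible \cml\ may have projective lines among its proper
homomorphic images. Such a lattice is not covered by
Corollary~\ref{C:FirstOrder}, and it is also far from the subdirect
products of projective lines used in~\cite{CXCoord}.

\begin{problem}
Is there a set of first-order sentences whose models, among the subdirectly
irreducible \cml s, are exactly the coordinatizable ones?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Free79}
R. Freese, \emph{Projective geometries as projective modular lattices},
Trans. Amer. Math. Soc.~\textbf{251} (1979), 329--342.

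\bibitem{FuHa64}
L. Fuchs and I. Halperin, \emph{On the imbedding of a regular ring in a
regular ring with identity}, Fund. Math.~\textbf{54} (1964), 285--290.

\bibitem{Good91}
K.\,R. Goodearl, ``Von Neumann Regular Rings'', second edition, Krieger,
Malabar, FL, 1991.

\bibitem{GLT2}
G. Gr\"atzer, ``General Lattice Theory'', second edition, Birkh\"auser,
Basel, 1998.

\bibitem{Herr}
C. Herrmann, \emph{Generators for complemented modular lattices and the
von~Neumann--J\'onsson Coordinatization Theorems}, Algebra
Universalis~\textbf{63} (2010), 45--64.

\bibitem{HeHu}
C. Herrmann and A. Huhn, \emph{Zum Begriff der Charakteristik modularer
Verb\"ande}, Math. Z.~\textbf{144} (1975), 185--194.

\bibitem{Jaco}
N. Jacobson, ``Structure of Rings'', Amer. Math. Soc. Colloq.
Publ.~\textbf{37}, Providence, RI, 1956.

\bibitem{Jons60}
B. J\'onsson, \emph{Representations of complemented modular lattices},
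Trans. Amer. Math. Soc.~\textbf{97} (1960), 64--94.

\bibitem{Jons62}
B. J\'onsson, \emph{Representations of relatively complemented modular
lattices}, Trans. Amer. Math. Soc.~\textbf{103} (1962), 272--303.

\bibitem{MaMa}
F. Maeda and S. Maeda, ``Theory of Symmetric Lattices'', Springer, Berlin,
1970.

\bibitem{Micol}
F. Micol, ``On representability of $\ast$-regular rings and modular
ortholattices'', PhD thesis, TU Darmstadt, 2003.

\bibitem{MoRu}
S. Mokri\v{s} and P. R\r{u}\v{z}i\v{c}ka, \emph{A maximal Boolean
sublattice that is not the range of a Banaschewski function},
arXiv:1701.07024.

\bibitem{Neum}
J. von Neumann, ``Continuous Geometry'', Princeton University Press,
Princeton, NJ, 1960.

\bibitem{PeRo}
F. Perera and M. R{\o}rdam, \emph{AF-embeddings into C*-algebras of real
rank zero}, J. Funct. Anal.~\textbf{217} (2004), 142--170.

\bibitem{CXCoord}
F. Wehrung, \emph{Von Neumann coordinatization is not first-order},
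J. Math. Log.~\textbf{6} (2006), 1--24.

\bibitem{BanCoord1}
F. Wehrung, \emph{Coordinatization of lattices by regular rings without
unit and Banaschewski functions}, Algebra Universalis~\textbf{64} (2010),
49--67; arXiv:0903.4756.

\bibitem{BanCoord2}
F. Wehrung, \emph{A non-coordinatizable sectionally complemented modular
lattice with a large J\'onsson four-frame}, Adv. in Appl.
Math.~\textbf{47} (2011), 173--193; arXiv:1003.5158.

\bibitem{AntiElt}
F. Wehrung, \emph{From non-commutative diagrams to anti-elementary
classes}, J. Math. Log.~\textbf{21} (2021); arXiv:1902.00355.

\bibitem{Zelm}
J. Zelmanowitz, \emph{Regular modules}, Trans. Amer. Math.
Soc.~\textbf{163} (1972), 341--355.

\end{thebibliography}
\end{document}
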